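# A short proof that Borel hyperbolicity can be tested on curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Javanpeykar and Kucharczyk proved that if every holomorphic map from a smooth affine curve to a complex algebraic variety $X$ is algebraic, then so is every holomorphic map to $X$ from a reduced scheme of finite type. We give a proof in about a page. It rests on one count of coefficients and on the fact that a nonzero rational function on a projective curve has as many zeros as poles. We also show that $X$ need not be separated, and that for maps between varieties it suffices to test curves through a single smooth point.

## 1. Introduction

All schemes are of finite type over $\mathbb C$. A *variety* is an integral separated scheme. A *curve* is a smooth connected affine curve, and a *curve in $S$* is a locally closed subscheme of $S$ that is a curve.

A holomorphic map $S^{\rm an}\to X^{\rm an}$ is *algebraic* if it is the analytification of a morphism $S\to X$. A scheme $X$ is *Borel hyperbolic* if every holomorphic map $S^{\rm an}\to X^{\rm an}$ with $S$ reduced is algebraic.

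**Theorem 1** (Javanpeykar–Kucharczyk [JK, Theorem 1.5]). *A separated scheme $X$ is Borel hyperbolic if and only if, for every curve $C$, every holomorphic map $C^{\rm an}\to X^{\rm an}$ is algebraic.*

"Only if" is trivial. "If" follows at once from the next statement, which is the one we prove.

**Theorem 2.** *Let $S$ be a reduced scheme, $X$ a separated scheme, and $f\colon S^{\rm an}\to X^{\rm an}$ a holomorphic map. If the restriction of $f$ to every curve in $S$ is algebraic, then $f$ is algebraic.*

### Previous work

The only proof of Theorem 1 that I know in the literature is the original one. It normalizes $S$ and argues by induction on $\dim S$. The inductive step [JK, Proposition 3.6] uses:

- a Noether normalization, and a model over a countable field containing the Taylor coefficients of $f$;
- a hyperplane that is generic over that field, and two "transcendental specialization" lemmas for power series [JK, Lemmas 2.6 and 2.7];
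- integral closedness results for rings of holomorphic functions, together with Riemann's extension theorem on normal spaces [JK, §2.2].

A further lemma descends algebraicity from the normalization. Sun's non-archimedean analogue [Su, Theorem 3.1] follows the same route.

There are related results for functions. The classical one says that a holomorphic function which is algebraic in each variable separately is algebraic [BM, p. 202, Theorem 6]. Sharipov–Sukhov [SS] and Sharipov–Tsyganov [ST] replace the coordinate lines by families of curves. Kollár, Kucharz and Kurdyka [KKK, Theorem 7.2] use the classical theorem to treat functions that are regular on smooth algebraic arcs. We use none of these results.

### What is new

The main contribution is the proof in §2. It uses none of the ingredients listed above, no normalization and no induction. It passes from curves to arbitrary dimension in one step, by an elementary lemma. Singular and reducible sources are handled by working with the graph of $f$.

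Section 3, which is not needed for Theorems 1 and 2, gives two strengthenings that are not in [JK]. Curves through one point suffice (Theorem 4), and the separatedness hypothesis can be removed (Theorem 5).

### Origin of the ideas

Bounding a transcendence degree by an auxiliary polynomial that vanishes to high order is the method of Poincaré and Siegel [Si]. Bost [Bo, §2] formulates it as an algebraicity criterion. Bounding a vanishing order by means of curves of bounded degree is familiar from the boundedness of Fano varieties, as in [Na]. A countability argument is combined with a count of monomials in [ST], and analytic germs containing many curves of a given degree are studied in [PT].

The use of Taylor expansions at a single point is already in [JK]. Our last two steps are a global form of the argument of [JK, Proposition 2.2], and include Serre's observation that a holomorphic map with algebraic graph is algebraic [Se, Proposition 8].

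### Standard facts

Besides elementary algebraic geometry, we use three foundational facts.

**(A)** If a scheme $Y$ is reduced, irreducible, or of dimension $n$, then $Y^{\rm an}$ has the same property [SGA1, Exp. XII, Propositions 2.1 and 2.4].

**(B)** A proper closed analytic subset of a reduced irreducible complex space is nowhere dense and has smaller dimension [GR, Chapter 9, §1].

**(C)** A morphism of schemes whose analytification is an isomorphism is an isomorphism [SGA1, Exp. XII, Proposition 3.1].

Fact (B) is the identity theorem. Facts (A) and (C) are also used in the original proof, in [JK, Proposition 2.2].

## 2. The proof

**Lemma 3.** *Let $p$ be a smooth point of a variety $S$ of dimension $n\ge1$, and let $g_0,\dots,g_n$ be germs of holomorphic functions at $p$. Suppose that every nonzero $v\in T_pS$ is tangent at $p$ to a curve $C_v$ in $S$ on which each $g_i$ restricts to the germ of a rational function. Then $g_0,\dots,g_n$ are algebraically dependent over $\mathbb C$.*

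*Proof.* Choose holomorphic coordinates centred at $p$, and use them to identify $T_pS$ with $\mathbb C^n$. Let $D_v$ be the sum of the polar divisors of the rational functions $g_i|_{C_v}$ on the smooth projective completion of $C_v$. Proper algebraic subsets of $\mathbb C^n$ have measure zero, so countably many of them cannot cover $\mathbb C^n\setminus\{0\}$. Hence there is an integer $d\geq1$ such that
$$E=\{v\ne0:\deg D_v\le d\}$$
is Zariski dense in $\mathbb C^n$.

Put $m=d^n$. The polynomials $Q(y_0,\dots,y_n)$ of degree at most $m$ in each variable form a vector space of dimension $(m+1)^{n+1}$. Require that the Taylor series of $h=Q(g_0,\dots,g_n)$ have no terms of total degree $\le md$. The number of linear conditions this imposes on $Q$ is at most
$$(md+1)^n\le d^n(m+1)^n<(m+1)^{n+1}.$$
So some $Q\neq0$ satisfies them. We claim that $h=0$ for this $Q$.

Otherwise, let $h_r$ be the lowest nonzero homogeneous part of $h$. Its degree $r$ exceeds $md$. Since $E$ is Zariski dense, there is $v\in E$ with $h_r(v)\ne0$. Parametrize $C_v$ near $p$ by $c(t)=tv+O(t^2)$. Then
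$$h(c(t))=h_r(v)\,t^r+O(t^{r+1}).$$
Thus $h|_{C_v}$ is a nonzero rational function with a zero of order $r>md$. But $Q$ has degree at most $m$ in each variable, so the polar divisor of $h|_{C_v}$ is at most $mD_v$, which has degree at most $md$. This function has more zeros than poles, a contradiction. ∎

**Proof of Theorem 2.** Morphisms from a reduced scheme are determined by their values on closed points, so local algebraizations of $f$ glue. We may therefore assume that $S$ is separated. Put
$$\gamma=(\mathrm{id},f)\colon S^{\rm an}\to(S\times X)^{\rm an}.$$
Let $\Gamma$ be the image of $\gamma$, that is, the graph of $f$. Let $Z\subset S\times X$ be its Zariski closure. Give both the reduced structure. Since $X$ is separated, $\Gamma$ is a closed analytic subset of $Z^{\rm an}$. Since $S^{\rm an}$ is reduced, the projection $\Gamma\to S^{\rm an}$ is an isomorphism with inverse $\gamma$.

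*Step 1. If $S$ is irreducible of dimension $n$, then $Z$ is irreducible and $\dim Z\le n$.*

We may assume $n\geq 1$. If $T\subsetneq Z$ is Zariski closed, then $\gamma^{-1}(T)$ is a proper closed analytic subset of $S^{\rm an}$. By (A) and (B),
$$\gamma^{-1}(T)\text{ is nowhere dense in }S^{\rm an}.\tag{$*$}$$
In particular, $Z$ is not the union of two such sets $T$, so $Z$ is irreducible.

Choose a smooth point $p\in S(\mathbb C)$ and an affine open neighbourhood $U\subset Z$ of $\gamma(p)$. Take any $u_0,\dots,u_n\in\mathcal O(U)$, and let $g_i$ be the germ of $u_i\circ\gamma$ at $p$.

Every nonzero $v\in T_pS$ is tangent to a curve $C_v$ in $S$. Indeed, take $n-1$ regular functions near $p$ that vanish at $p$ and whose differentials cut out $\mathbb Cv$. Their zero scheme is smooth of dimension one at $p$, so a suitable neighbourhood of $p$ in it is such a curve. By hypothesis $\gamma|_{C_v}$ is algebraic, so each $g_i|_{C_v}$ is rational.

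Lemma 3 gives a polynomial $Q\ne0$ with $Q(g_0,\dots,g_n)=0$. So $\gamma$ maps a neighbourhood of $p$ into the Zariski closed set
$$T=(Z\setminus U)\cup\{Q(u_0,\dots,u_n)=0\}.$$
By $(*)$ we have $T=Z$, that is, $Q(u_0,\dots,u_n)=0$. Thus any $n+1$ elements of $\mathcal O(U)$ are algebraically dependent, and $\dim Z\le n$.

*Step 2. For any $S$, we have $\Gamma=Z^{\rm an}$.*

Suppose first that $S$ is irreducible of dimension $n$. By Step 1 and (A), the space $Z^{\rm an}$ is irreducible of dimension at most $n$. It contains the closed analytic subset $\Gamma$ of dimension $n$, so $\Gamma=Z^{\rm an}$ by (B).

In general, $\Gamma$ is the union of the graphs of $f$ over the finitely many irreducible components of $S$. Each of these is Zariski closed by the case just treated. Hence so is $\Gamma$.

*Step 3. The map $f$ is algebraic.*

By Step 2 and (A), the analytification of the projection $\pi\colon Z\to S$ is the isomorphism $\Gamma\to S^{\rm an}$. By (C), $\pi$ is an isomorphism. Therefore $f$ is the analytification of $\mathrm{pr}_X\circ\pi^{-1}$. ∎

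This completes the proof of Theorems 1 and 2.

## 3. Two strengthenings

### Curves through one point suffice

**Theorem 4.** *Let $S$ be a variety, $p\in S(\mathbb C)$ a smooth point, $X$ a separated scheme, and $f\colon S^{\rm an}\to X^{\rm an}$ a holomorphic map. Let $V\subset T_pS$ be the set of nonzero vectors tangent at $p$ to some curve in $S$ on which $f$ is algebraic. If $V$ is not contained in a countable union of proper algebraic subsets of $T_pS$, then $f$ is algebraic.*

*Proof.* In the proof of Lemma 3, let $v$ range over $V$ only. By assumption, the set $\{v\in V:\deg D_v\le d\}$ is Zariski dense for some $d$, and the rest of that proof is unchanged. Now carry out Step 1 with the given point $p$ and the given curves. Steps 2 and 3 are unchanged. ∎

The curves need not form a family. If $S$ is a surface, it suffices that $f$ be algebraic on curves through $p$ with uncountably many distinct tangent lines.

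Countably many tangent lines do not suffice. Let $\ell_1,\ell_2,\dots$ be any linear forms of norm one on $\mathbb C^2$. Then
$$f=\sum_{k\ge1}\frac{\ell_1\ell_2\cdots\ell_k}{k!}$$
is entire and is not a polynomial, but its restriction to each line $\ell_j=0$ is a polynomial.

### Separatedness is unnecessary

For a non-separated scheme $X$, the space $X^{\rm an}$ is a non-Hausdorff complex space, as in [SGA1]. We need one more standard fact: a constructible subset of a scheme that is open in the complex topology is Zariski open [SGA1, Exp. XII, Corollaire 2.3]. It is used in the same way in [JK, Lemma 3.7].

**Theorem 5.** *Theorems 1 and 2 hold for every scheme $X$ of finite type over $\mathbb C$, separated or not.*

*Proof.* It suffices to treat Theorem 2. As before, we may assume that $S$ is separated.

Suppose first that $S$ is irreducible of dimension $n\geq1$. Step 1 did not use the separatedness of $X$, so $Z$ is irreducible of dimension at most $n$. Let $U\subset Z$ be a nonempty affine open subset. Then $\dim(Z\setminus U)<n$, so the image of $Z\setminus U$ in $S$ misses a dense Zariski open set $W$. The map $\gamma$ sends $W^{\rm an}$ into $U^{\rm an}$ and is algebraic on curves. Since $U$ is separated, Theorem 2 shows that $\gamma|_W$ is algebraic. Hence so is $f|_W$.

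By Noetherian induction, an arbitrary reduced $S$ is therefore a finite union of reduced locally closed subschemes on which $f$ is algebraic. So for each affine open $X'\subset X$, the set $f^{-1}(X'^{\rm an})$ is constructible. It is open in the complex topology, hence Zariski open. These open sets cover $S$, and on each of them $f$ is algebraic by Theorem 2 with target $X'$. The resulting morphisms glue. ∎
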